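\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}

\title{Interpolation for arbitrary projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational normal curve in $\PP^r$ can be moved through $r+3$ general points by a projective transformation. We prove a two-dimensional analogue with no assumption on singularities, birational type or degree: an integral nondegenerate complex surface in $\PP^r$ can be moved through $r+4$ general points, unless its general point lies on a curve that occurs in a hyperplane section with multiplicity at least $2\sqrt{r-1}$. The number $r+4$ is optimal for $r\ge 11$, and exceptions do occur. It follows that general K3 and Enriques surfaces, and all abelian, bielliptic and del Pezzo surfaces, satisfy weak interpolation in every linearly normal embedding with $r\geq 30$. In dimension $n$, we move incompressible varieties, Grassmannians and Segre products through $r+n+2$ general points.
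\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two points lie on a line, five points of the plane lie on a conic, and $r+3$ general points of $\PP^r$ lie on a rational normal curve. The interpolation problem asks for the corresponding number for other kinds of varieties. A point imposes $r-n$ conditions on an $n$-fold in $\PP^r$, so counting parameters gives an upper bound. The difficulty is to show that the bound is attained.

For curves this is now well understood. Stevens treated canonical curves \cite{Ste}, Atanasov, Larson and Yang treated nonspecial curves \cite{ALY}, and Larson and Vogt settled the problem for all Brill--Noether curves \cite{LV}.

In higher dimension, the literature proceeds one family at a time. Coble found four Veronese surfaces through nine general points of $\PP^5$ \cite{Cob}; see \cite{Iwa} for a recent proof. Scrolls were studied by Eisenbud and Popescu \cite{EP} and by Coskun \cite{Cos}, and Landesman proved interpolation for smooth varieties of minimal degree \cite{Lan}. Landesman and Patel proved weak interpolation for anticanonically embedded del Pezzo surfaces \cite{LP}, and Deopurkar and Patel counted the cubic Veronese surfaces through thirteen points \cite{DP}. Shang proved interpolation for quadratic Veronese varieties of odd dimension \cite{Sha}. Each of these arguments uses the special geometry of the varieties in question.

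Shang's theorem, which is our starting point, says that one particular $n$-fold in $\PP^r$ can be carried through $r+n+2$ general points by a projective transformation. For any $n$-fold, these points impose $(r+1)^2-(n+1)^2$ conditions on the transformation. The parameter count therefore allows the same conclusion for every $n$-fold whose group of projective symmetries has dimension at most $\dim\PGL_{n+1}$. We show that for surfaces the conclusion does hold, outside a narrow and explicit class.

\subsection{Main results}

We say that $X\subset\PP^r$ \emph{can be moved through $m$ general points} if $m$ general points of $\PP^r$ lie on $gX$ for some $g\in\PGL_{r+1}$.

\begin{theorem}\label{main}
Let $X\subset\PP^r$ be an integral nondegenerate surface, let $p\in X$ be a general point, and let $\mu$ be the largest multiplicity at $p$ of a hyperplane section. Then $X$ can be moved through $r+4$ general points, except possibly when all of the following hold.
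\begin{enumerate}
\item $\mu\ge 2\sqrt{r-1}$.
\item For $j=0,1,2$, the linear forms whose restriction to $X$ vanishes at $p$ to order at least $\mu-j$ form a vector space of dimension $j+1$.
\item The unique hyperplane section of multiplicity $\mu$ at $p$ contains $\mu C$, for some integral curve $C$ through $p$.
\end{enumerate}
In particular, the conclusion holds if $X$ is not covered by curves of degree at most $\deg X/(2\sqrt{r-1})$.
\end{theorem}

The surface need not be smooth or linearly normal. For $r\ge11$, no surface can be moved through $r+5$ general points. Some exceptions are unavoidable: a linearly normal Hirzebruch surface $\mathbb F_a$ can be moved through $r+4$ general points if and only if $a\le3$, and the cone over a rational normal quartic is an exception with equality in (1). See Section~\ref{sec:conclusion}.

For surfaces with few moduli, Theorem~\ref{main} determines the number of general points for the whole component of the Hilbert scheme.

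\begin{corollary}\label{cor}
Let $X$ be a smooth del Pezzo surface, or a smooth minimal surface of Kodaira dimension zero containing no smooth rational curve. Embed $X$ in $\PP^r$ by any very ample complete linear system. Then $X$ can be moved through $r+4$ general points. If $r\ge30$, every component of the Hilbert scheme containing $[X]$ satisfies weak interpolation: its members pass through $r+4$ general points, and through no more.
\end{corollary}

This covers every abelian or bielliptic surface, the general Enriques surface, and every K3 surface of Picard number one. For example, the largest number of general points of $\PP^g$ lying on a K3 surface of genus $g\geq 30$ is $g+4$.

We also obtain results in all dimensions. Following Deopurkar, Duryev and Patel \cite{DDP}, an $n$-fold $X\subset \PP^r$ is \emph{incompressible} if every linear projection $X\dashrightarrow\PP^n$ is dominant. The condition goes back to Flenner and Manaresi \cite{FM}. All nondegenerate curves satisfy it.

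\begin{theorem}\label{higher}
An integral nondegenerate $n$-fold $X\subset\PP^r$ can be moved through $r+n+2$ general points in each of the following cases.
\begin{enumerate}
\item $X$ is incompressible.
\item $X$ is a Segre product of one or more factors, each of which is a nondegenerate curve or a minuscule homogeneous variety in its minimal embedding.
\end{enumerate}
Products of minuscule varieties with $r+1\ge(n+1)(n+2)$ satisfy weak interpolation. The Segre varieties $\PP^a\times\PP^b$ satisfy interpolation for all $a,b\geq1$.
\end{theorem}

Minuscule varieties include projective spaces, Grassmannians and spinor varieties.

Like \cite{Cob,EP,LP,DP}, we work with the Gale transform, that is, with the linear relations among the points. The new ingredient is an induction in which different relations are required to annihilate different spaces of functions. This allows us to add one point at a time without wasting a parameter. The use of monomial degenerations and of linear functionals on lattice points is familiar from the study of secant varieties and fat points \cite{Dra,Dum}.

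\subsection{Outline and notation}

Section~\ref{sec:general} recalls the definitions and gives an infinitesimal criterion. Section~\ref{sec:plan} sets up the induction. Section~\ref{sec:stairs} applies it to a class of monomial surfaces, and Section~\ref{sec:degeneration} degenerates an arbitrary surface to one of these, proving Theorem~\ref{main} and Corollary~\ref{cor}. Section~\ref{sec:higher} proves Theorem~\ref{higher}. Section~\ref{sec:conclusion} contains examples and questions.

We work over $\CC$. Throughout, $V$ is a vector space of dimension $N=r+1$, the space $\PP^r$ parametrizes lines in $V$, and $X\subset\PP^r$ is integral and nondegenerate of dimension $n$. We write $\hX\subset V$ for the cone over the smooth locus of $X$, with the origin removed, and $T_p\subset V$ for its tangent space at $p$. Thus $p\in T_p$ and $\dim T_p=n+1$. We regard $V^*$ as a space of functions on $\hX$.

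\section{Interpolation in general}\label{sec:general}

We use the terminology of \cite{LP}.

\begin{definition}
Let $\mathcal H$ be an irreducible component of a Hilbert scheme of $n$-folds in $\PP^r$, with $n<r$. Write $\dim\mathcal H=q(r-n)+s$ with $0\le s<r-n$. Then $\mathcal H$ satisfies \emph{weak interpolation} if $q$ general points lie on a member of $\mathcal H$. It satisfies \emph{interpolation} if this member can also be required to meet a general linear space of dimension $r-n-s$.
\end{definition}

The identity
\begin{equation}\label{count}
(r+n+3)(r-n)=N^2+N-(n+1)(n+2)
\end{equation}
shows that no $n$-fold can be moved through $r+n+3$ general points once $N\ge(n+1)(n+2)$. The same count applies to varieties with few moduli. For smooth $X$, let $\mathcal D$ be the sheaf of differential operators of order at most one on $\OO_X(1)$. There are exact sequences
\[
0\to\OO_X\to\mathcal D\to T_X\to0,\qquad 0\to\mathcal D\to V\otimes\OO_X(1)\to\mathcal N_{X/\PP^r}\to0.
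\]

\begin{lemma}\label{weak}
Suppose that $X$ is smooth and linearly normal, that $X$ can be moved through $r+n+2$ general points, and that $h^1(\mathcal D)\le N-(n+1)(n+2)$. Then every component $\mathcal H$ of the Hilbert scheme containing $[X]$ satisfies weak interpolation, with $q=r+n+2$.
\end{lemma}

\begin{proof}
We have $\dim\mathcal H\le h^0(\mathcal N_{X/\PP^r})\le N^2-1+h^1(\mathcal D)$, so $q\le r+n+2$ by \eqref{count}. On the other hand $\mathcal H$ contains all translates of $X$, so its members pass through $r+n+2$ general points. This forces $q\geq r+n+2$.
\end{proof}

The variety $X$ can be moved through $m$ general points exactly when
\[
\Pi\colon\GL(V)\times\hX^m\to V^m,\qquad(g,p_1,\dots,p_m)\mapsto(gp_1,\dots,gp_m)
\]
is a submersion somewhere. We test this using the relations among the points.

\begin{lemma}\label{gale}
Let $m=N+k$, and let $p_1,\dots,p_m\in\hX$ span $V$. Let $w^1,\dots,w^k\in\CC^m$ satisfy $\sum_iw^l_ip_i=0$. If the map
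\[
\bigoplus_{i=1}^mT_{p_i}\to V^k,\qquad(v_i)_i\mapsto\Big(\sum_iw_i^lv_i\Big)_l
\]
is surjective, then $X$ can be moved through $m$ general points.
\end{lemma}

\begin{proof}
The same formula defines a surjection $V^m\to V^k$. Its kernel has dimension $N^2$ and contains $\{(Ap_i)_i:A\in\End V\}$, so the two spaces are equal. Hence this space and $\bigoplus T_{p_i}$ together span $V^m$. That is, $\Pi$ is a submersion at $(1,p_1,\dots,p_m)$.
\end{proof}

\section{The plan: adding one point at a time}\label{sec:plan}

\subsection{Regular systems}

Let $Y$ be a smooth irreducible variety, and let $F_1,\dots,F_k$ be finite-dimensional spaces of regular functions on $Y$.

\begin{definition}\label{regular}
The system $(F_1,\dots,F_k;M)$ is \emph{regular} if there are points $p_1,\dots,p_M\in Y$ and vectors $w^1,\dots,w^k\in\CC^M$ with the following properties.
\begin{enumerate}
\item[(R1)] No nonzero element of any $F_l$ vanishes at all the $p_i$.
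\item[(R2)] $\sum_iw^l_if(p_i)=0$ for all $l$ and all $f\in F_l$.
\item[(R3)] The map $\Psi\colon Y^M\to\bigoplus_lF_l^*$, whose $l$-th component sends $(y_i)_i$ to the functional $f\mapsto\sum_iw_i^lf(y_i)$, is a submersion at $(p_i)_i$.
\end{enumerate}
\end{definition}

Dually, (R3) says that if $f_l\in F_l$ and $\sum_lw_i^l\,df_l(p_i)=0$ for every $i$, then all $f_l$ are zero.

\begin{remark}\label{basic}
We will use three observations.
\begin{enumerate}
\item The data satisfying (R1) and (R2) form a vector bundle over an open subset of $Y^M$, and (R3) is an open condition. In a regular system, therefore, general points $p_i$ and general solutions $w^l$ of (R2) satisfy (R3). In particular, regularity is unchanged when $Y$ is replaced by a dense open subset.
\item A system is regular if its pullback under a dominant morphism $Y'\to Y$ is regular. Indeed, we may take the images of the points and apply the chain rule.
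\item If the system $(V^*,\dots,V^*;N+k)$ on $\hX$, with $k$ copies of $V^*$, is regular, then $X$ can be moved through $N+k$ general points. This is Lemma~\ref{gale}.
\end{enumerate}
\end{remark}

\subsection{The inductive step}

The next lemma enlarges several of the $F_l$ at the cost of a single point. The new point is placed where the new functions are much larger than the old ones.

\begin{lemma}\label{step}
Let $(F_1,\dots,F_k;M)$ be regular and let $S\subset\{1,\dots,k\}$. For $l\in S$, let $F_l^+=F_l\oplus\CC g_l$ and assume $\dim F_l^+\le M$. For $l\notin S$, let $F_l^+=F_l$. Suppose there are a complex manifold $U$, holomorphic maps $\phi_\nu\colon U\to Y$, and constants $c_{l,\nu}$ such that, for each $l\in S$,
\[
c_{l,\nu}\,g_l\circ\phi_\nu\to h_l,\qquad c_{l,\nu}\,f\circ\phi_\nu\to0\quad(f\in F_l)
\]
locally uniformly as $\nu\to\infty$, where $(h_l)_{l\in S}\colon U\to(\CC^*)^S$ is a submersion. Then $(F_1^+,\dots,F_k^+;M+1)$ is regular.
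\end{lemma}

\begin{proof}
Choose general data $p=(p_i)$ and $w^l$ for the given system. Since $M\ge\dim F_l^+$, evaluation at the $p_i$ embeds $F_l^+$ in $\CC^M$. For $l\in S$, the vector $w^l$ is a general element of the annihilator of $F_l$, so it does not annihilate $F_l^+$. Thus the function
\[
\theta_l(y)=\sum_{i=1}^Mw_i^lg_l(y_i)
\]
is nonzero at $p$. Fix $z_0\in U$. Multiplying $c_{l,\nu}$ by a nonzero constant depending only on $l$, we may assume that $h_l(z_0)=-\theta_l(p)$.

Extend $w^l$ by putting $w^l_{M+1}=c_{l,\nu}$ for $l\in S$ and $w^l_{M+1}=0$ otherwise. Let
\[
\Psi_\nu\colon Y^M\times U\to\bigoplus_l(F_l^+)^*=\Big(\bigoplus_lF_l^*\Big)\oplus\CC^S
\]
be the map of (R3) for the enlarged system, with last point $\phi_\nu(z)$. These maps converge locally uniformly to
\[
\Psi_\infty(y,z)=\big(\Psi(y),\ (\theta_l(y)+h_l(z))_{l\in S}\big).
\]
The limit vanishes at $(p,z_0)$, and it is a submersion there because its differential is block triangular with surjective diagonal blocks. Derivatives of holomorphic maps converge along with the maps. So, by the inverse function theorem, for large $\nu$ the map $\Psi_\nu$ has a zero close to $(p,z_0)$ at which it is a submersion. This gives (R2) and (R3). Condition (R1) holds because the first $M$ points are close to the $p_i$.
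\end{proof}

We mostly apply this to monomials. Let $\mathbb T=(\CC^*)^3$, with coordinates $\lambda,x,y$. To $\alpha=(a,b)\in\ZZ^2$ we attach the function $\chi^\alpha=\lambda x^ay^b$, and we identify a finite subset of $\ZZ^2$ with the span of its monomials. For real $t$, the \emph{$t$-weight} of $\alpha$ is
\[
|\alpha|_t=a+tb.
\]

\begin{corollary}\label{monomialstep}
Let $(P_1,P_2,P_3;M)$ be a regular system on $\mathbb T$, with $P_l\subset\ZZ^2$. Let $(\alpha_l)_{l\in S}$ be affinely independent lattice points, where $S\subset\{1,2,3\}$. Suppose there is a $t$ such that, for each $l\in S$, the point $\alpha_l$ has larger $t$-weight than every point of $P_l$, and suppose $\#P_l<M$ for $l\in S$. Then adding $\alpha_l$ to $P_l$ for each $l\in S$, and replacing $M$ by $M+1$, gives a regular system.
\end{corollary}

\begin{proof}
In Lemma~\ref{step}, take $U=\mathbb T$, $\phi_\nu(\lambda,x,y)=(\lambda,\nu x,\nu^ty)$ and $c_{l,\nu}=\nu^{-|\alpha_l|_t}$. Then $h_l=\chi^{\alpha_l}$. These characters define a submersion because the vectors $(1,\alpha_l)$ are linearly independent.
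\end{proof}

\subsection{The strategy for surfaces}

Expanding the linear forms at a general point degenerates any surface to a monomial surface, whose set of exponents is a staircase in the sense of the next section. Read backwards, Corollary~\ref{monomialstep} lets us delete the heaviest exponent whenever the three heaviest are not collinear. The slope $t$ may change from one deletion to the next, and we keep it between $1$ and $2$.

The process can stop in only two ways. It may reach a triangle, which we handle directly. Or the staircase may have a long bottom row. We will see that the second alternative can only occur at the very beginning, and that it gives the exceptions in Theorem~\ref{main}.

\section{Staircases}\label{sec:stairs}

\begin{definition}
A \emph{staircase} is a finite nonempty set $Q\subset\ZZ_{\ge0}^2$ such that, for every $(a,b)\in Q$,
\[
a\ge1\implies(a-1,b)\in Q,\qquad b\ge1\implies(a+1,b-1)\in Q.
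\]
Put $\mu(Q)=\max\{a+b:(a,b)\in Q\}$, so that the bottom row of $Q$ is $(0,0),\dots,(\mu(Q),0)$. The staircase is \emph{thin} if
\[
a+2b\le\mu(Q)-2\qquad\text{for all $(a,b)\in Q$ with $b\ge1$.}
\]
The \emph{triangles} are the staircases $\Delta_d=\{(a,b):a+b\le d\}$ with $d\ge1$.
\end{definition}

A single row is thin, and a triangle is not. An ordered pair or triple of points of $Q$ is \emph{leading} if, for some irrational $t\in(1,2)$, it lists the two or three points of largest $t$-weight in decreasing order. The goal of this section is the following statement.

\begin{proposition}\label{flagged}
If $Q$ is a staircase that is not thin and $(\alpha,\beta)$ is a leading pair, then
\[
\big(Q,\ Q\setminus\{\alpha\},\ Q\setminus\{\alpha,\beta\};\ \#Q+1\big)
\]
is regular.
\end{proposition}

\subsection{Triangles}

For triangles we write down the points. They are the pairwise intersections of $d+2$ tangent lines to a conic. This configuration is classical: it appears in Darboux's treatment of Poncelet polygons \cite{Dar} and, as a set of interpolation nodes, in \cite{CY}.

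\begin{lemma}\label{triangle}
Proposition~\ref{flagged} holds for $Q=\Delta_d$.
\end{lemma}

\begin{proof}
The only leading pair is $\alpha=(0,d)$, $\beta=(1,d-1)$. Substitute $(\lambda,x,y)=(z_1^d,z_2/z_1,z_3/z_1)$. By Remark~\ref{basic}, it suffices to prove that $(F_1,F_2,F_3;\binom{d+2}2+1)$ is regular on $\CC^3$, where $F_1$ is the space of forms of degree $d$ in $z_1,z_2,z_3$, the space $F_2$ is spanned by the monomials other than $z_3^d$, and $F_3$ is spanned by those other than $z_3^d$ and $z_2z_3^{d-1}$.

Choose distinct numbers $t_1,\dots,t_{d+2}\in\CC\setminus\{0,1\}$, and put
\[
q(s,t)=\big((s-1)(t-1),\ st,\ s+t\big),\qquad p_{ij}=q(t_i,t_j)\quad(i<j).
\]
Our points are the $p_{ij}$ together with $p_0=(1,0,0)$.

\emph{Condition (R1).} Suppose that a form $f$ of degree $d$ vanishes at all the $p_{ij}$. The polynomial $(s-t)f(q(s,t))$ has degree at most $d+1$ in each variable and vanishes at every pair $(t_i,t_j)$, so it is zero. The image of $q$ is dense in the affine plane $z_1-z_2+z_3=1$, so $f=0$.

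\emph{Condition (R2).} For a polynomial $u$ of degree at most $d+3$, apply the residue theorem to
\[
\frac{u(t)\,dt}{t^2(t-1)\prod_i(t-t_i)}.
\]
We obtain nonzero constants $c_i$ such that $\sum_ic_iu(t_i)$ is a fixed linear combination of $u(0)$, $u'(0)$ and $u(1)$. Now let $\Phi$ be a form of degree $d+1$, and apply this identity in each variable to the symmetric polynomial $(s-t)^2\Phi(q(s,t))$. Because of the factor $(s-t)^2$, the point $(1,1)$ contributes nothing, and $(0,0)$ contributes a multiple of $\Phi(1,0,0)$. The points $(0,1)$ and $(1,0)$ contribute a combination of the value and the derivative of $\Phi(0,s,s+1)$ at $s=0$. Therefore, with $c_{ij}=c_ic_j(t_i-t_j)^2\ne0$, the sum
\[
\Theta(\Phi)=\sum_{i<j}c_{ij}\Phi(p_{ij})
\]
is a fixed linear combination of the coefficients of $z_1^{d+1}$, $z_3^{d+1}$ and $z_2z_3^d$ in $\Phi$.

It follows that $\Theta(z_2f)=0$ for $f\in F_2$, that $\Theta(z_3f)=0$ for $f\in F_3$, and that $\Theta(z_1f)=\kappa f(p_0)$ for $f\in F_1$, where $\kappa$ is a constant. So (R2) holds with
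\[
w^l_{ij}=c_{ij}\,z_l(p_{ij}),\qquad(w^1_0,w^2_0,w^3_0)=(-\kappa,0,0).
\]

\emph{Condition (R3).} Suppose that $f_l\in F_l$ satisfy $\sum_lw^l_{ij}\,df_l(p_{ij})=0$ for all $i<j$. For each $k$, the form $\sum_lz_l\,\partial f_l/\partial z_k$ has degree $d$ and vanishes at all the $p_{ij}$. By the proof of (R1),
\[
\sum_lz_l\frac{\partial f_l}{\partial z_k}=0\qquad(k=1,2,3).
\]
Multiplying by $z_k$ and summing over $k$ gives $\sum_lz_lf_l=0$, by Euler's formula. Differentiating this with respect to $z_k$ and comparing with the display gives $f_k=0$.
\end{proof}

\subsection{Removing the heaviest point}

\begin{lemma}\label{triple}
Let $Q$ be a staircase that is neither thin nor a triangle. Then every leading pair $(\alpha,\beta)$ extends to a leading triple $(\alpha,\beta,\gamma)$ of non-collinear points.
\end{lemma}

\begin{proof}
The set of $t\in(1,2)$ such that $|\alpha|_t>|\beta|_t>|\delta|_t$ for all other $\delta\in Q$ is a nonempty open interval $(t_0,t_1)$. Suppose that, for every irrational $t$ in this interval, the third heaviest point lies on the line through $\alpha$ and $\beta$. The points of this line are ordered by weight in the same way for all such $t$, so the third heaviest point is always the same point $\gamma$. By continuity,
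\begin{equation}\label{chain}
|\alpha|_t\ge|\beta|_t\ge|\gamma|_t\ge|\delta|_t\qquad\text{for $t\in[t_0,t_1]$ and $\delta\in Q\setminus\{\alpha,\beta\}$.}
\end{equation}
As $\alpha,\beta,\gamma$ are collinear, the first two inequalities are either both strict or both equalities. In the second case we call $t$ a \emph{tie}. There is at most one tie. If an endpoint $t_0$ or $t_1$ lies strictly between $1$ and $2$, it is a tie, since otherwise it would belong to the interval.

We claim that $t_1$ is not a tie. If it were, then $t_0$ would not be, and so $t_0=1$. At $t=1$, \eqref{chain} says that $\alpha$ is the only point with the largest value of $a+b$, and that $\beta$ is the only point with the next largest value. Thus $\alpha=(\mu(Q),0)$ and $\beta=(\mu(Q)-1,0)$. But these two points never have equal weight. This proves the claim, and hence $t_1=2$.

The $2$-weights are integers, so by \eqref{chain} every point other than $\alpha$ and $\beta$ has $2$-weight at most $|\alpha|_2-2$. Write $\alpha=(a,b)$. Both $(a-1,b)$ and $(a+1,b-1)$ have $2$-weight $|\alpha|_2-1$, so they cannot both lie in $Q$. Therefore $a=0$ or $b=0$.

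If $b=0$, then $\beta=(a-1,0)$ and all other points have $2$-weight at most $a-2$. So $Q$ is thin.

If $a=0$, then $\beta=(1,b-1)$. These two points have equal weight only at $t=1$, so $t_0=1$. Now \eqref{chain} at $t=1$ gives $Q\subset\Delta_b$, and a staircase containing $(0,b)$ contains $\Delta_b$. So $Q$ is a triangle. Both cases contradict the hypothesis.
\end{proof}

\begin{lemma}\label{notthin}
Let $Q\ne\Delta_1$ be a staircase with a non-collinear leading triple $(\alpha,\beta,\gamma)$. Then $Q'=Q\setminus\{\alpha\}$ is a staircase that is not thin, and $(\beta,\gamma)$ is a leading pair of $Q'$.
\end{lemma}

\begin{proof}
Fix $t\in(1,2)$ for which the triple is leading. Both moves in the definition of a staircase lower the $t$-weight, so $Q'$ is a staircase. Clearly $(\beta,\gamma)$ is a leading pair.

Suppose that $Q'$ is thin, and put $\mu=\mu(Q')$. Its points off the bottom row have $t$-weight less than $\mu-2$, so $\beta=(\mu,0)$ and $\gamma=(\mu-1,0)$. By non-collinearity, $\alpha=(a,b)$ has $b\ge1$, and we know that $|\alpha|_t>\mu$. If $a\ge1$, consider $(a-1,b)$. If $a=0$ and $b\ge2$, consider $(1,b-1)$. Either way we find a point of $Q'$ off the bottom row with $t$-weight greater than $\mu-1$, which is impossible. So $\alpha=(0,1)$. As this is the heaviest point and $t<2$, we get $Q=\Delta_1$, a contradiction.
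\end{proof}

\begin{proof}[Proof of Proposition~\ref{flagged}]
We use induction on $\#Q$. Triangles are covered by Lemma~\ref{triangle}. Otherwise choose $\gamma$ by Lemma~\ref{triple}. By Lemma~\ref{notthin} and induction,
\[
\big(Q\setminus\{\alpha\},\ Q\setminus\{\alpha,\beta\},\ Q\setminus\{\alpha,\beta,\gamma\};\ \#Q\big)
\]
is regular. Now Corollary~\ref{monomialstep} adds $\alpha$, $\beta$ and $\gamma$ to the first, second and third set.
\end{proof}

If a staircase $Q$ contains $\Delta_1$, let $X_Q\subset\PP^{\#Q-1}$ be the surface parametrized by the monomials $x^ay^b$ with $(a,b)\in Q$.

\begin{proposition}\label{monomial}
If $Q$ is a staircase that is not thin, then $X_Q$ can be moved through $\#Q+3$ general points.
\end{proposition}

\begin{proof}
Choose a leading pair $(\alpha,\beta)$ and start from the system of Proposition~\ref{flagged}. By Corollary~\ref{monomialstep}, adding $\alpha$ to the second set and $\beta$ to the third shows that $(Q,Q,Q\setminus\{\alpha\};\#Q+2)$ is regular. Adding $\alpha$ to the third set then shows that $(Q,Q,Q;\#Q+3)$ is regular. Remark~\ref{basic} completes the proof.
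\end{proof}

\section{Degenerating a surface to a staircase}\label{sec:degeneration}

Let $X\subset\PP^r$ be an integral nondegenerate surface. Choose a connected analytic chart $U\subset\CC^2$ on its smooth locus and a trivialization of $\OO_X(1)$ there, so that $V^*$ becomes a space of holomorphic functions on $U$. For $\tau=(u,v,c)\in U\times\CC$, consider the injective linear map
\[
J_\tau\colon V^*\to\CC[[x,y]],\qquad J_\tau f=f(u+x,\ v+y+cx).
\]
Order the monomials by increasing degree, and within each degree by increasing exponent of $y$. The \emph{initial exponent} of a nonzero series is the exponent of its first nonzero term. The initial exponents of elements of $J_\tau V^*$ form a set $Q_\tau$ of cardinality $N$, which contains $\Delta_1$.

This set is determined by the ranks of the maps that take $f$ to the first $i$ coefficients of $J_\tau f$. These depend holomorphically on $\tau$, so $Q_\tau$ equals a fixed set $Q$ for all $\tau$ in a dense open subset $\Omega\subset U\times\CC$.

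The next lemma is a form of two standard facts, Cartan's theorem on fundamental forms (see \cite{GH}) and Galligo's theorem on generic initial ideals \cite{Gal}. We include the short proof.

\begin{lemma}\label{gin}
The set $Q$ is a staircase.
\end{lemma}

\begin{proof}
Fix $\alpha=(a,b)\in Q$. For $\tau\in\Omega$ there is a unique $f_\tau\in V^*$ such that $J_\tau f_\tau$ has coefficient $1$ at $\alpha$ and coefficient $0$ at the other points of $Q$. It depends holomorphically on $\tau$, and $J_\tau f_\tau$ has first term $x^ay^b$. By the chain rule,
\begin{equation}\label{derivative}
J_\tau(\partial f_\tau)=\partial(J_\tau f_\tau)-D(J_\tau f_\tau)
\end{equation}
for each of the pairs
\[
(\partial,D)=(\partial_u+c\,\partial_v,\ \partial_x),\qquad(\partial_v,\ \partial_y),\qquad(\partial_c,\ x\partial_y).
\]
Here $\partial f_\tau\in V^*$, and $\partial(J_\tau f_\tau)$ involves only monomials that come after $x^ay^b$. If $a\ge1$, the first pair therefore gives an element of $J_\tau V^*$ with initial exponent $(a-1,b)$. If $b\ge1$, the third pair gives one with initial exponent $(a+1,b-1)$.
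\end{proof}

\begin{lemma}\label{semicontinuity}
If $X_Q$ can be moved through $m$ general points, then so can $X$.
\end{lemma}

\begin{proof}
Fix $\tau\in\Omega$ and a basis $(f_\alpha)_{\alpha\in Q}$ of $V^*$ such that $J_\tau f_\alpha$ has first term $x^ay^b$, where $\alpha=(a,b)$. Fix an integer $e>\mu(Q)$. As $\epsilon\to0$, the maps
\[
\phi_\epsilon(\lambda,x,y)=\Big(\lambda\,\epsilon^{-ea-(e+1)b}\,(J_\tau f_\alpha)(\epsilon^ex,\epsilon^{e+1}y)\Big)_{\alpha\in Q}
\]
converge uniformly on compact subsets of $\mathbb T$ to $\phi_0=(\chi^\alpha)_{\alpha\in Q}$. For $\epsilon\neq0$, the image of $\phi_\epsilon$ lies in a $\GL(V)$-translate of $\hX$. By hypothesis, the map
\[
(g,z_1,\dots,z_m)\mapsto(g\phi_\epsilon(z_1),\dots,g\phi_\epsilon(z_m))\in V^m
\]
is a submersion at some point when $\epsilon=0$. It remains so for small $\epsilon\neq0$, and hence $\Pi$ is dominant for $X$.
\end{proof}

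\begin{proof}[Proof of Theorem~\ref{main}]
If $Q$ is not thin, Proposition~\ref{monomial} and Lemma~\ref{semicontinuity} show that $X$ can be moved through $N+3=r+4$ general points. Suppose that $Q$ is thin. We verify (1)--(3). These conditions are constructible in $p$, so it is enough to verify them for $p=(u,v)$ in a nonempty open subset of $U$.

Our order refines the degree. Hence the linear forms vanishing to order at least $s$ at $p$ form a space of dimension $\#\{(a,b)\in Q:a+b\ge s\}$. In particular $\mu=\mu(Q)$, and $\mu\geq4$ because $(0,1)\in Q$. Points of $Q$ with $b\ge1$ have $a+b\le\mu-3$, which gives (2). Counting row by row,
\[
r+1=\#Q\le\mu+1+\sum_{b\ge1}\max(0,\mu-1-2b)\le\mu+1+\frac{(\mu-2)^2}4=\frac{\mu^2}4+2,
\]
which gives (1).

Let $f_p$ be the linear form vanishing to order $\mu$ at $p$, normalized as in the proof of Lemma~\ref{gin} for a fixed general $c$. By \eqref{derivative}, its derivatives with respect to $p$ vanish at $p$ to order at least $\mu-1$. By (2), they lie in a two-dimensional space containing $f_p$. So the map $p\mapsto[f_p]$ to the dual projective space has rank at most one, and its fibre through a general $p$ has positive dimension. The single form $f_p$ vanishes to order $\mu$ at every point of this fibre. The locus of smooth points of $X$ where $f_p$ vanishes to order at least $\mu$ is algebraic, so it contains a curve through $p$. The closure $C$ of this curve occurs in the divisor of $f_p$ with coefficient at least $\mu$. This gives (3), and $\mu\deg C\le\deg X$ gives the last assertion of the theorem.
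\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $X$ cannot be moved through $r+4$ general points. Write the hyperplane section in Theorem~\ref{main}(3) as $H=D+\mu C$, with $D$ effective. Since the linear system is complete, Theorem~\ref{main}(2) gives
\[
h^0(D+2C)=h^0(H-(\mu-2)C)\le3.
\]
We contradict this by Riemann--Roch. On the surfaces in question, $h^2$ vanishes for every nonzero effective divisor.

Suppose that $X$ has Kodaira dimension zero and contains no smooth rational curve. By adjunction, every integral curve has even nonnegative self-intersection, so every effective divisor is nef. Either $C^2\ge2$, or $C^2=0$ and $D\cdot C=H\cdot C\ge2$, since $C$ is not a line. In both cases $(D+2C)^2\ge4D\cdot C+4C^2\ge8$. Hence $h^0(D+2C)\ge\chi(\OO_X)+4\ge4$.

Suppose that $X$ is a del Pezzo surface. It has finitely many negative curves and $p$ is general, so $C^2\ge0$. If $C^2>0$, then $h^0(2C)\ge1+2C^2-K_X\cdot C\ge4$. If $C^2=0$, then $-K_X\cdot C=2$ and $D\cdot C=H\cdot C>0$. Choose a component $E$ of $D$ with $E\cdot C\ge1$. We have $\chi(\OO_X(E))\ge1$, because $E^2\ge-1$ and $-K_X\cdot E\ge1$. Hence
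\[
h^0(E+2C)\ge\chi(\OO_X(E))+2E\cdot C+2\ge5.
\]

This proves the first assertion. For the second, note that $h^1(\mathcal D)\le h^1(\OO_X)+h^1(T_X)$. This bound is at most $8$, $10$, $6$ and $3$ for del Pezzo, Enriques, abelian and bielliptic surfaces respectively. For a K3 surface $h^1(\mathcal D)=19$, since cup product with $c_1(\OO_X(1))$ maps the $20$-dimensional space $H^1(T_X)$ onto $H^2(\OO_X)$. So $h^1(\mathcal D)\le r-11$ whenever $r\ge30$, and Lemma~\ref{weak} applies.
\end{proof}

\section{Varieties of higher dimension}\label{sec:higher}

\subsection{Incompressible varieties}

Here we apply Lemma~\ref{step} to $\hX$ itself, with valuations in place of weights. Let $K=\CC(X)$. Dividing by a fixed nonzero linear form, we regard $V^*$ as a subspace of $K$. Call a real valuation of $K$, trivial on $\CC$, \emph{generic} if its values span a $\QQ$-vector space of dimension $n$. We use two standard results.

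\begin{enumerate}
\item[(A)] A generic valuation $v$ has residue field $\CC$. It is the monomial valuation, with positive $\QQ$-independent weights $\omega_1,\dots,\omega_n$, in some local coordinates $u_1,\dots,u_n$ at a smooth closed point of a birational model of $X$ \cite[Proposition 2.8]{ELS}.
\item[(B)] The Berkovich analytification of a connected variety over a complete non-archimedean field, possibly trivially valued, is connected \cite[Theorems 3.4.8 and 3.5.3]{Ber}.
\end{enumerate}

\begin{lemma}\label{valuations}
Suppose that $X$ is incompressible. There are a basis $f_1,\dots,f_N$ of $V^*$ and generic valuations $v_1,\dots,v_{N-n}$ such that, for each $j$,
\[
v_j(f_j)<v_j(f_{j+1})<\dots<v_j(f_{j+n})<v_j(f_i)\qquad(i>j+n),
\]
and the $n$ numbers $v_j(f_{j+1}/f_j),\dots,v_j(f_{j+n}/f_j)$ are linearly independent over $\QQ$.
\end{lemma}

\begin{proof}
We construct these inductively. At stage $j$ we have $v_j$, the elements $f_1,\dots,f_{j+n}$, and a complementary subspace $F$, on whose nonzero elements $v_j$ exceeds $v_j(f_{j+n})$. All later basis elements will be chosen in $F$.

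For $j=1$, choose a smooth point of $X$, a form $f_1$ not vanishing there, and forms such that $f_2/f_1,\dots,f_{n+1}/f_1$ are local coordinates centred at the point. Let $F$ be the space of forms vanishing there to order at least two. Let $v_1$ be the monomial valuation with $\QQ$-independent weights $1<\omega_1<\dots<\omega_n<2$.

Suppose that we have reached stage $j$ and that $F\neq0$. Put $g=f_{j+n}$ and
\[
K_0=\CC(f_{j+1}/g,\dots,f_{j+n-1}/g).
\]
This field has transcendence degree $n-1$, and $\Gamma=\QQ\cdot v_j(K_0^*)$ has dimension $n-1$. Let $C$ be the smooth projective curve over $K_0$ with function field $K$, and let $C'$ be its base change to the completion of $K_0$ at $v_j$. The valuation $v_j$ defines a point of the analytification of some connected component $C''$ of $C'$.

Let $h_1,\dots,h_s$ be a basis of $g^{-1}F$, and consider the continuous function
\[
\psi=\min_i\,(-\log|h_i|)\colon(C'')^{\mathrm{an}}\to[-\infty,\infty].
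\]
It is positive at $v_j$. By incompressibility, $h_1$ is transcendental over $K_0$. It therefore has a pole on $C''$, where $\psi=-\infty$. By (B), there is a point $\xi$ at which $\psi$ takes a finite positive value outside the countable set $\Gamma$. At a closed point of $C''$, all finite values of $-\log|h_i|$ lie in $\Gamma$. So $\xi$ is a valuation of the function field of $C''$. Let $v_{j+1}$ be its restriction to $K$.

This valuation agrees with $v_j$ on $K_0$ and takes a value outside $\Gamma$, so it is generic. Choose $f_{j+n+1}\in F$ of least value. Then $v_{j+1}(f_{j+n+1}/g)=\psi(\xi)$ is positive and does not lie in $\Gamma$, which gives the required ordering and independence. Since the residue field is $\CC$, the elements of $F$ of larger value form a hyperplane in $F$. We take this hyperplane as the new $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(1)]
Let $V_j$ be the span of the $f_i$ with $i\ge j$. Thus $V_j=V^*$ for $j\le1$, and $V_j=0$ for $j>N$. We show by descending induction that
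\[
\Sigma_j=(V_j,V_{j+1},\dots,V_{j+n};\ N+2-j)
\]
is regular on $\hX$ for $1-n\le j\le N+1$. This is trivial for $j=N+1$. The case $j=1-n$ gives the theorem, by Remark~\ref{basic}(3).

To pass from $\Sigma_{j+1}$ to $\Sigma_j$, we must add $g_l=f_{j+l-1}$ to the $l$-th space, for those $l$ with $1\le j+l-1\le N$. The enlarged spaces have dimension at most $N+1-j$, as Lemma~\ref{step} requires. Let $v=v_{j'}$, where $j'$ is the integer of $[1,N-n]$ closest to $j$, and choose coordinates as in (A). For each $f\in K^*$ there are $c\in\CC^*$ and $a\in\ZZ^n$, with $a\cdot\omega=v(f)$, such that
\[
\nu^{v(f)}f(\nu^{-\omega_1}z_1,\dots,\nu^{-\omega_n}z_n)\to cz^a
\]
locally uniformly on $(\CC^*)^n$.

Let $(\lambda,z)$ range over a relatively compact open subset $U$ of $(\CC^*)^{n+1}$. By the last display, for large $\nu$ the point $(\nu^{-\omega_i}z_i)_i$ avoids any given proper subvariety of the model. It thus defines a smooth point of $X$ at which our fixed linear form is nonzero. Let $\phi_\nu(\lambda,z)\in\hX$ be the lift on which this form equals $\lambda$, and put $c_{l,\nu}=\nu^{v(g_l)}$. The inequalities of Lemma~\ref{valuations} give the limits required in Lemma~\ref{step}, with $h_l$ a nonzero multiple of a monomial $\lambda z^{a_l}$. The independence in Lemma~\ref{valuations} shows that the $a_l$ are affinely independent, so the $h_l$ define a submersion.
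\end{proof}

\subsection{Grassmannians and products}

For the remaining cases there are explicit configurations. Call $X$ \emph{pinned} if there are a basis $p_1,\dots,p_N$ of $V$ contained in $\hX$, and points $q_0,\dots,q_n\in\hX$, such that the map
\[
\End V\to\bigoplus_{i=1}^NV/T_{p_i}\ \oplus\ V^{n+1},\qquad A\mapsto\big((Ap_i)_i,(Aq_l)_l\big)
\]
is injective. This is an open condition on the points. Both sides have dimension $N^2$, so the map is then surjective, and $\Pi$ is a submersion at these $N+n+1$ points. Theorem~\ref{higher}(2) therefore follows from the next proposition.

\begin{proposition}
Minuscule varieties and nondegenerate curves are pinned. The Segre product of two pinned varieties is pinned.
\end{proposition}

\begin{proof}
Let $X$ be the closed orbit in the projectivization of a minuscule representation $V$. The weights of $V$ have multiplicity one and form a single orbit of the Weyl group, so a basis of weight vectors $p_\sigma$ lies in $\hX$. Write $\sigma\sim\rho$ if $\sigma-\rho$ is zero or a root. Then $T_{p_\sigma}$ is spanned by the $p_\rho$ with $\rho\sim\sigma$. In particular, each weight is related to exactly $n+1$ weights.

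Suppose that $Ap_\sigma\in T_{p_\sigma}$ for all $\sigma$. As the relation $\sim$ is symmetric, the $\rho$-th row of $A$ lies in the $(n+1)$-dimensional space of linear forms spanned by the coordinates indexed by $\sigma\sim\rho$. No nonzero element of any of these finitely many spaces vanishes at $n+1$ general points $q_l\in\hX$. So if $Aq_l=0$ for all $l$, every row of $A$ is zero.

Next, the rational normal curve of degree $r$ has normal bundle $\OO_{\PP^1}(r+2)^{\oplus(r-1)}$. An element $A$ of the kernel defines a normal vector field with $r+3$ zeros, so this field vanishes and $A$ comes from $\mathfrak{gl}_2$. As $A$ kills $q_0$ and $q_1$, it is zero. Any nondegenerate curve has vanishing sequence $0,1,\dots,r$ at a general point. It therefore degenerates to the rational normal curve as in Lemma~\ref{semicontinuity}, and is pinned by openness.

Finally, let $X'$ and $X''$ be pinned by points $p_i',q_l'$ and $p_j'',q_l''$. By openness and rescaling, we may assume that $q_0'=\sum p_i'$ and $q_0''=\sum p_j''$. On the product, take the basis $p_i'\otimes p_j''$ and the points $q_l'\otimes q_0''$ and $q_0'\otimes q_l''$, of which there are $\dim X'+\dim X''+1$. Let $A$ be in the kernel. The tangent space at $p_i'\otimes p_j''$ is $T_{p_i'}\otimes p_j''+p_i'\otimes T_{p_j''}$, so we can write
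\[
A=\sum_jA_j\otimes E_j''+\sum_iE_i'\otimes B_i,
\]
where $E_i'$ and $E_j''$ are the coordinate projections, $A_jp_i'\in T_{p_i'}$ and $B_ip_j''\in T_{p_j''}$.

Adding $cE_i'$ to $A_j$ and subtracting $cE_j''$ from $B_i$ preserves this description, so we may arrange that $A_jq_0'=0$ for all $j$. Then $0=A(q_0'\otimes q_l'')=\sum_ip_i'\otimes B_iq_l''$ for all $l$. Since $X''$ is pinned, every $B_i$ is zero. Now $0=A(q_l'\otimes q_0'')=\sum_jA_jq_l'\otimes p_j''$ for all $l$, and so every $A_j$ is zero.
\end{proof}

A rational homogeneous variety has $H^1(\OO_X)=H^1(T_X)=0$, and hence $H^1(\mathcal D)=0$. So the assertion about weak interpolation in Theorem~\ref{higher} follows from Lemma~\ref{weak}.

It remains to treat $\PP^a\times\PP^b$. Its codimension is $ab$, and its component of the Hilbert scheme has dimension
\[
\big((a+1)^2-1\big)\big((b+1)^2-1\big)=ab\,(a+2)(b+2).
\]
Interpolation therefore amounts to the following statement.

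\begin{proposition}
The Segre variety $\PP^a\times\PP^b$ can be moved through $(a+2)(b+2)$ general points.
\end{proposition}

\begin{proof}
Let $G$ be the finite abelian group with character group $\ZZ/(a+2)\times\ZZ/(b+2)$. Let $P$ be the set of characters $\chi=(i,j)$ with $i\neq0$ and $j\ne0$, and let $S$ be its complement. Identify $V$ with the space of matrices $\CC^P$. For $g\in G$, the matrix $p_g=(\chi(g))_{\chi\in P}$ has rank one. By orthogonality of characters, the $p_g$ span $V$, and for each $\sigma\in S$ the vector $w^\sigma=(\sigma(g)^{-1})_g$ is a relation among them.

The tangent space at $p_g$ consists of the matrices $\big((u_i(g)+v_j(g))\chi(g)\big)_{\chi=(i,j)}$, with $u_i(g)$ and $v_j(g)$ arbitrary. Put $\hat u(\psi)=\sum_gu(g)\psi(g)$. The $(\sigma,\chi)$ entry of the map in Lemma~\ref{gale} is
\[
\hat u_i(\chi-\sigma)+\hat v_j(\chi-\sigma).
\]
The Fourier coefficients can be chosen freely, so the map splits into blocks indexed by $\psi=\chi-\sigma$. In one block, $\chi$ ranges over $P\cap(\psi+S)$, which is contained in the union of one row and one column. On such a set, an expression $\hat u_i+\hat v_j$ can take arbitrary values. So every block is surjective, and Lemma~\ref{gale} applies.
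\end{proof}

\section{Concluding remarks and questions}\label{sec:conclusion}

The exceptional case of Theorem~\ref{main} cannot be dropped. For $a\ge1$, a linearly normal Hirzebruch surface $\mathbb F_a\subset\PP^r$ is the surface $X_Q$ of a staircase whose successive rows differ in length by $a$. This staircase is thin exactly when $a\ge4$, so Proposition~\ref{monomial} applies for $1\leq a\le3$. The case $a=0$ is part of Corollary~\ref{cor}. For $a\geq1$ the automorphism group of $\mathbb F_a$ has dimension $a+5$, so the translates form a family of dimension $N^2-a-6$. Since $r+4$ points impose $N^2-9$ conditions, the conclusion fails for all $a\ge4$.

Similarly, the cones over rational normal quartics in $\PP^5$ form a family of dimension $26$, while nine points impose $27$ conditions. Here $\mu=4=2\sqrt{r-1}$.

Every surface contains a nondegenerate curve, so by Theorem~\ref{higher} it can be moved through $r+3$ general points. For $r\ge11$ the exact number is therefore $r+3$ or $r+4$. We have not decided between these values for all surfaces satisfying conditions (1)--(3) of Theorem~\ref{main}.

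\begin{question}
Which surfaces with a thin staircase can be moved through $r+4$ general points?
\end{question}

Our method uses only projective transformations, and not the moduli of $X$. This is the reason for the bound on $r$ in Corollary~\ref{cor}. We have also not treated the additional linear space that distinguishes interpolation from weak interpolation.

\begin{question}
For $g\le29$, the parameter count predicts that K3 surfaces of genus $g$ pass through $g+4+\lfloor27/(g-2)\rfloor$ general points. For which $g$ is this true? Do K3 surfaces of large genus satisfy interpolation?
\end{question}

Lemma~\ref{step} holds in every dimension, and the degeneration of Section~\ref{sec:degeneration} has an evident analogue for $n$-folds. The combinatorial Lemmas~\ref{triple} and~\ref{notthin} are specific to the plane.

\begin{question}
Is there an analogue of Theorem~\ref{main} for arbitrary threefolds?
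\end{question}

\begin{thebibliography}{DDP20}

\bibitem[ALY19]{ALY}
A.~Atanasov, E.~Larson and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019).

\bibitem[Ber90]{Ber}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[CY77]{CY}
K.~C. Chung and T.~H. Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem[Cob22]{Cob}
A.~B. Coble, \emph{Associated sets of points}, Trans. Amer. Math. Soc. \textbf{24} (1922), 1--20.

\bibitem[Cos06]{Cos}
I.~Coskun, \emph{Degenerations of surface scrolls and the Gromov--Witten invariants of Grassmannians}, J. Algebraic Geom. \textbf{15} (2006), 223--284.

\bibitem[Dar17]{Dar}
G.~Darboux, \emph{Principes de g\'eom\'etrie analytique}, Gauthier-Villars, 1917.

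\bibitem[DDP19]{DDP}
A.~Deopurkar, E.~Duryev and A.~Patel, \emph{Ramification divisors of general projections}, arXiv:1901.01513.

\bibitem[DP24]{DP}
A.~Deopurkar and A.~Patel, \emph{Counting 3-uple Veronese surfaces}, arXiv:2411.14232.

\bibitem[Dra08]{Dra}
J.~Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

\bibitem[Dum07]{Dum}
M.~Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. \textbf{90} (2007), 131--143.

\bibitem[ELS03]{ELS}
L.~Ein, R.~Lazarsfeld and K.~E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[EP00]{EP}
D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[FM98]{FM}
H.~Flenner and M.~Manaresi, \emph{Variation of ramification loci of generic projections}, Math. Nachr. \textbf{194} (1998), 79--92.

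\bibitem[Gal74]{Gal}
A.~Galligo, \emph{\`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, in Fonctions de plusieurs variables complexes, Lecture Notes in Math. 409, Springer, 1974, 543--579.

\bibitem[GH79]{GH}
P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 355--452.

\bibitem[Iwa25]{Iwa}
H.~Iwasaki, \emph{Goppa duality for surfaces}, arXiv:2510.11951.

\bibitem[Lan16]{Lan}
A.~Landesman, \emph{Interpolation of varieties of minimal degree}, arXiv:1605.01492.

\bibitem[LP16]{LP}
A.~Landesman and A.~Patel, \emph{Interpolation problems: del Pezzo surfaces}, arXiv:1601.05840.

\bibitem[LV23]{LV}
E.~Larson and I.~Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi \textbf{11} (2023).

\bibitem[Sha24]{Sha}
R.~Shang, \emph{Interpolation for degree 2 Veroneses of odd dimension}, arXiv:2411.16672.

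\bibitem[Ste89]{Ste}
J.~Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. \textbf{51} (1989), 485--494.

\end{thebibliography}

\end{document}
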